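\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\op}[1]{\mathbf{#1}}
\newcommand{\C}{\op C}
\newcommand{\D}{\op D}
\newcommand{\HH}{\op H}
\newcommand{\I}{\op I}
\newcommand{\R}{\op R}
\newcommand{\xast}{x^{\ast}}
\newcommand{\xad}{x^\delta_\alpha}
\newcommand{\Cad}{C_\alpha^\delta}
\newcommand{\bias}{b_{\xast}}
\newcommand{\spc}{\mathrm{SPC}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tr}[1]{\operatorname{tr}\left[#1\right]}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{rem}{Remark}
\newtheorem{xmpl}{Example}
\numberwithin{equation}{section}

\title[Posterior contraction without operator interpolation]{Posterior contraction for non-commuting operators without operator interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

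\begin{document}

\begin{abstract}
For linear inverse problems with Gaussian priors, Math\'e bounded the squared posterior contraction when the prior covariance and the forward operator are related only by a link condition. His proof applies an operator interpolation theorem in variable Hilbert scales, once in each of three ranges of smoothness. We give a short proof from first principles. One elementary inequality for the bias covers all three ranges, and for low smoothness a tangent line to a scalar function takes the place of operator interpolation. The argument needs fewer assumptions, and it corrects the constant for high smoothness.
\end{abstract}
\maketitle

\section{Setting and formulation of the problem}
\label{sec:setup}

Let $X$ and $Y$ be separable Hilbert spaces. We observe
\[
 z^\delta=\op T x+\delta\eta ,
\]
where $\op T\colon X\to Y$ is bounded and linear, $\delta>0$, and $\eta$ is Gaussian white noise. A problem with forward operator $\op K$ and noise covariance $\op\Sigma$ takes this form with $\op T=\op\Sigma^{-1/2}\op K$. The prior for $x$ is $\mathcal N(0,\frac{\delta^2}{\alpha}\C)$, where $\alpha>0$ and $\C$ is an injective covariance operator of finite trace. Put $\op B:=\op T\C^{1/2}$ and $\HH:=\op B^\ast\op B$. The posterior is the Gaussian measure with mean and covariance
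\[
 \xad=\C^{1/2}(\alpha\I+\HH)^{-1}\op B^\ast z^\delta,
 \qquad
 \Cad=\delta^2\C^{1/2}(\alpha\I+\HH)^{-1}\C^{1/2},
\]
see \cite{KVZ,AM}. For data generated by $\xast\in X$, the \emph{squared posterior contraction} is
\[
 \spc(\alpha,\delta):=\mathbb E^{\xast}\mathbb E^{z^\delta}_\alpha\norm{\xast-x}^2 ,
\]
where we average first over the posterior and then over the data.

This quantity is the sum of the squared bias of $\xad$, the trace of the covariance of $\xad$, and the \emph{posterior spread} $\tr{\Cad}$. The covariance of $\xad$ equals $\delta^2\C^{1/2}\HH(\alpha\I+\HH)^{-2}\C^{1/2}$, which is at most $\Cad$ in the order of quadratic forms. Hence, as in \cite{AM},
\begin{equation}\label{eq:decomp}
 \spc(\alpha,\delta)\le \bias^2(\alpha)+2\tr{\Cad}.
\end{equation}
The bias is $\bias(\alpha)=\norm{\R\xast}$, with the bounded operator
\[
 \R:=\I-\C^{1/2}(\alpha\I+\HH)^{-1}\op B^\ast\op T .
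\]
Since $\op B^\ast\op T\C^{1/2}=\HH$, we have
\begin{equation}\label{eq:intertwine}
 \R\C^{1/2}=\C^{1/2}\,\alpha(\alpha\I+\HH)^{-1}.
\end{equation}

Commuting operators $\C$ and $\HH$ were studied in \cite{KVZ,AM}, and non-commuting ones with a link of power type in \cite{ALS}. Math\'e \cite{M} allowed general links and general smoothness. His main result, Theorem~3 of that study, is the bound\footnote{Numbers refer to the arXiv version of \cite{M}. In the theorem as printed there, the factor $\delta^2$ from Proposition~6 has been lost, and an infimum over $\alpha$ is taken on the right side only. We read both as misprints. Once \eqref{eq:target} is known, the infimum can be taken on both sides.}
\begin{equation}\label{eq:target}
 \spc(\alpha,\delta)\le\frac{M^2}{m^2}
 \Bigl(\varphi^2(f_0^2(\alpha))+2\delta^2\tr{(\alpha\I+\HH)^{-1}f_0^2(\HH)}\Bigr),
 \quad\alpha,\delta>0 .
\end{equation}
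Here $m$, $M$ and $f_0$ describe the link, and $\varphi$ describes the smoothness of $\xast$; the definitions follow below. The proof in \cite{M} distinguishes three ranges for $\varphi$. In each of them it combines the operator interpolation theorem of Math\'e and Tautenhahn \cite{MT06} with Douglas' range inclusion theorem. The result was later applied to all-at-once formulations in \cite{SK}. Our aim is to prove it without these tools.

The ingredients have precedents in regularization theory. Link conditions were transformed by operator monotone functions in \cite{BHTY,MT06,MT07}. Closest to our argument is the study \cite{JT} by Jin and Tautenhahn, for deterministic noise and smoothness of power type. Our operator comparisons and our bound for $\norm{\R}$ are of the kind found in its Propositions~2.5 and~3.4. In its Theorem~3.6 the error is obtained by interpolating between separate bounds in a weak and in a strong norm, whereas we estimate in $X$ directly. The tangent line that we use is the usual proof of Jensen's inequality, which also yields Hegland's interpolation inequalities \cite{He}. A related reduction of low smoothness to two endpoint bounds, by means of distance functions, appears in \cite{RM}. Our contribution is to combine these devices into a single inequality, Proposition~\ref{prop:bias}, from which all three ranges follow with no loss in the constants.

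In Section~\ref{sec:link} we use the link to compare $\C$ with a function of $\HH$. The bias is bounded in Section~\ref{sec:bias}, and the spread in Section~\ref{sec:spread}. Section~\ref{sec:spc} contains the theorem, together with an example which shows that the constant in \eqref{eq:target} must be changed for high smoothness if $mM<1$. Section~\ref{sec:extra} is a supplement on the role of concavity, and Section~\ref{sec:conclusion} compares the two proofs.

\section{Linking the operators}
\label{sec:link}

\subsection{The link condition}
We need two notions for functions on the half-line.

\begin{Def}[index functions]
An \emph{index function} is a continuous non-decreasing function $[0,\infty)\to[0,\infty)$ which vanishes exactly at zero. For index functions we write $\chi_1\prec\chi_2$ if $\chi_2/\chi_1$ is non-decreasing on $(0,\infty)$.
\end{Def}

\begin{Def}[operator concavity]
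A continuous function $f\colon[0,\infty)\to[0,\infty)$ is \emph{operator concave} if $f(\frac12(\op A+\op A'))\ge\frac12(f(\op A)+f(\op A'))$ for all bounded self-adjoint $\op A,\op A'\ge0$.
\end{Def}

Given an index function $\psi$, we set
\[
 \varphi_0(t):=\sqrt t,\qquad \Theta(t):=\sqrt t\,\psi(t).
\]
Then $\Theta^2$ is an increasing bijection of $[0,\infty)$, and $f_0^2$ denotes its inverse function. For $c\ge1$ we have $c\,\Theta^2(t)\le\Theta^2(ct)$, and therefore
\begin{equation}\label{eq:sublinear}
 f_0^2(cs)\le c\,f_0^2(s),\qquad c\ge1,\ s\ge0 .
\end{equation}
The following is Assumption~1 of \cite{M}.

\begin{ass}[link condition]\label{ass:link}
For an index function $\psi$ and constants $0<m\le1\le M<\infty$ we have
\begin{equation}\label{eq:link}
 m\norm{\psi(\C)v}\le\norm{\op Tv}\le M\norm{\psi(\C)v},\qquad v\in X,
\end{equation}
and the function $f_0^2$ is operator concave.
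\end{ass}

\subsection{A commuting substitute for the covariance}
Operator concavity will enter only through the following classical fact, cf.\ \cite[Thm.~V.2.5]{Bh}.

\begin{lem}\label{lem:monotone}
If $f$ is operator concave and $0\le\op A\le\op A'$, then $f(\op A)\le f(\op A')$.
\end{lem}

\begin{proof}
For $\lambda=1-2^{-n}$ write $\op A'=\lambda\op A+(1-\lambda)\op Z$. Then $\op Z\ge0$. Using concavity $n$ times gives $f(\op A')\ge\lambda f(\op A)+(1-\lambda)f(\op Z)\ge\lambda f(\op A)$. Let $n\to\infty$.
\end{proof}

We now put
\[
 \D:=f_0^2(\HH/m^2),\qquad\text{so that}\qquad \HH=m^2\Theta^2(\D).
\]
This operator commutes with $\HH$, and it is comparable to $\C$.

\begin{prop}\label{prop:D}
Under Assumption~\ref{ass:link} we have $\C\le\D\le\frac{M^2}{m^2}\C$.
\end{prop}

\begin{proof}
Replacing $v$ by $\C^{1/2}v$ in \eqref{eq:link} gives
\begin{equation}\label{eq:link-theta}
 \Theta^2(\C)\le \HH/m^2\le\frac{M^2}{m^2}\,\Theta^2(\C).
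\end{equation}
Apply Lemma~\ref{lem:monotone} with $f=f_0^2$, and use \eqref{eq:sublinear} on the right.
\end{proof}

\section{Bounding the bias}
\label{sec:bias}

As in \cite{M}, smoothness is measured relative to the prior covariance.

\begin{ass}[source condition]\label{ass:source}
For an index function $\varphi$ we have $\xast=\varphi(\C)v$ with $\norm v\le1$.
\end{ass}

We fix $\alpha>0$ and abbreviate
\[
 \tau:=f_0^2(\alpha),\qquad r(t):=\frac{\alpha}{\alpha+m^2\Theta^2(t)} .
\]
Thus $\Theta^2(\tau)=\alpha$, and \eqref{eq:intertwine} reads $\R\C^{1/2}=\C^{1/2}r(\D)$.

\subsection{The basic inequality}

\begin{prop}\label{prop:bias}
Let Assumptions~\ref{ass:link} and~\ref{ass:source} hold. Suppose that a number $a\ge0$ and a continuous function $\rho\ge0$ satisfy
\[
 \varphi^2(t)\le a+t\rho(t),\quad t\ge0,\qquad\text{and}\qquad \rho(\C)\le\rho(\D).
\]
Then
\[
 \bias^2(\alpha)\le\frac{M^2}{m^2}\,a+\sup_{t\ge0}\,r^2(t)\,t\rho(t).
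\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:D}, and since $0\le r\le1$, every $v\in X$ obeys
\[
 \norm{\R\C^{1/2}v}=\norm{\C^{1/2}r(\D)v}\le\norm{\D^{1/2}r(\D)v}
 \le\norm{\D^{1/2}v}\le\frac Mm\norm{\C^{1/2}v}.
\]
The range of $\C^{1/2}$ is dense, so $\norm\R\le M/m$. With $w:=r\sqrt\rho$ it follows that
\[
 \R\varphi^2(\C)\R^\ast
 \le a\,\R\R^\ast+\C^{1/2}r(\D)\rho(\C)r(\D)\C^{1/2}
 \le\frac{M^2}{m^2}\,a\,\I+\C^{1/2}w^2(\D)\C^{1/2}.
\]
The left side has norm $\norm{\R\varphi(\C)}^2\ge\bias^2(\alpha)$. The last term on the right has norm
\[
 \norm{\C^{1/2}w(\D)}^2\le\norm{\D^{1/2}w(\D)}^2\le\sup_{t\ge0}\,t\,w^2(t).\qedhere
\]
\end{proof}

The supremum is controlled by the usual qualification estimate for Tikhonov regularization, cf.\ \cite{MP}.

\begin{lem}\label{lem:scalar}
Let $k\in\{1,2\}$, and let $\chi\prec\Theta^k$ be an index function. Then $r(t)\chi(t)\le m^{-k}\chi(\tau)$ for all $t\ge0$.
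\end{lem}

\begin{proof}
For $t\le\tau$ this is clear. For $t>\tau$ put $y:=m\Theta(t)/\Theta(\tau)$. Then $r(t)=1/(1+y^2)$ and $\chi(t)\le m^{-k}y^k\chi(\tau)$, while $y^k\le1+y^2$.
\end{proof}

\subsection{The three ranges of smoothness}
\label{sec:cases}
If $\varphi_0\prec\varphi$, we let $g^2(s):=\varphi^2(f_0^2(s))/f_0^2(s)$, extended continuously to $s=0$. We consider the following cases, each with its own constant $c$.
\begin{description}
\item[low-order] The function $\varphi^2$ is concave. Here $c:=M/m$.
\item[regular] We have $\varphi_0\prec\varphi\prec\Theta$, and $g^2$ is operator concave. Here $c:=1/m$.
\item[high-order] We have $\varphi_0\prec\varphi\prec\Theta^2$. For some $u>1$ the function $s\mapsto g^2(s^{1/u})$ is operator concave, and the \emph{lifting condition}
\begin{equation}\label{eq:lift}
 m^u\norm{\Theta^u(\C)v}\le\norm{\HH^{u/2}v},\qquad v\in X,
\end{equation}
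holds. Here $c:=1/m^2$.
\end{description}

\begin{rem}
These cases contain those of \cite[Thm.~3]{M}, which come from Propositions~4, 3 and~5 of that study, respectively. More is required there. In the low-order case $\varphi^2$ is operator concave. In the high-order case $\Theta\prec\varphi$ and $\varphi/\varphi_0\prec\Theta^u$, and \eqref{eq:lift} is accompanied by an upper bound. Also, the relation $\prec$ asks in addition that the quotient vanish at zero.
\end{rem}

\begin{cor}\label{cor:bias}
Under Assumptions~\ref{ass:link} and~\ref{ass:source} we have $\bias(\alpha)\le c\,\varphi(\tau)$ in each of the three cases.
\end{cor}

\begin{proof}
In the low-order case let $a+bt$ be a supporting line of $\varphi^2$ at $\tau$. Thus $\varphi^2(t)\le a+bt$ for $t\ge0$, with equality at $\tau$, and $a,b\ge0$ because $\varphi^2\ge0$. We use Proposition~\ref{prop:bias} with the constant function $\rho=b$, and Lemma~\ref{lem:scalar} with $\chi=\varphi_0$ and $k=1$. Since $M\ge1$, this gives
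\[
 \bias^2(\alpha)\le\frac{M^2a+b\tau}{m^2}\le\frac{M^2}{m^2}\,\varphi^2(\tau).
\]

In the other two cases take $a=0$ and $\rho(t)=g^2(\Theta^2(t))$, so that $t\rho(t)=\varphi^2(t)$. Condition \eqref{eq:lift} says that $\Theta^{2u}(\C)\le\Theta^{2u}(\D)$. In the regular case this holds with $u=1$, by \eqref{eq:link-theta}. Lemma~\ref{lem:monotone}, applied to $s\mapsto g^2(s^{1/u})$, turns it into $\rho(\C)\le\rho(\D)$. Hence Proposition~\ref{prop:bias} yields $\bias(\alpha)\le\sup_t r(t)\varphi(t)$. Now apply Lemma~\ref{lem:scalar} with $\chi=\varphi$, and with $k=1$ or $k=2$, respectively.
\end{proof}

\section{Bounding the posterior spread}
\label{sec:spread}

The spread is bounded as in \cite{M}, except that no comparison of eigenvalues is needed.

\begin{prop}\label{prop:spread}
Under Assumption~\ref{ass:link} we have
\[
 \tr{\Cad}\le\frac{\delta^2}{m^2}\tr{(\alpha\I+\HH)^{-1}f_0^2(\HH)}.
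\]
\end{prop}

\begin{proof}
Write $\tr{\Cad}=\delta^2\tr{(\alpha\I+\HH)^{-1/2}\C(\alpha\I+\HH)^{-1/2}}$, and insert the bound $\C\le\D\le m^{-2}f_0^2(\HH)$ from Proposition~\ref{prop:D} and \eqref{eq:sublinear}.
\end{proof}

\section{Bounding the squared posterior contraction}
\label{sec:spc}

\begin{thm}[bound for the $\spc$]\label{thm:spc}
Let Assumptions~\ref{ass:link} and~\ref{ass:source} hold, and suppose that one of the cases from \S\ref{sec:cases} applies, with its constant $c$. Then, for all $\alpha,\delta>0$,
\[
 \spc(\alpha,\delta)\le c^2\varphi^2(f_0^2(\alpha))
 +\frac{2\delta^2}{m^2}\tr{(\alpha\I+\HH)^{-1}f_0^2(\HH)}.
\]
In particular, \eqref{eq:target} holds in the low-order and regular cases, and it holds in the high-order case whenever $mM\ge1$.
\end{thm}

\begin{proof}
Insert Corollary~\ref{cor:bias} and Proposition~\ref{prop:spread} into \eqref{eq:decomp}. For the last assertion note that $M\ge1$, and that $c\le M/m$ in the situations named.
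\end{proof}

The condition $mM\ge1$ does not restrict the operators, since $M$ may always be enlarged. It cannot be omitted, however: for $mM<1$ the constant stated in \cite{M} is too small in the high-order case.

\begin{xmpl}[the high-order constant]\label{xmpl:sharp}
Let $X=Y=\mathbb R$, $\C=1$, $\op T=m$ and $\xast=1$. Choose $\psi(t)=t^{1/6}$, $u=2$, and $\varphi(t)=t^\beta$ with $2/3<\beta<4/3$. Then
\[
 \HH=m^2,\qquad\Theta^2(t)=t^{4/3},\qquad f_0^2(s)=s^{3/4},\qquad
 g^2(s^{1/2})=s^{3(2\beta-1)/8}.
\]
Powers with exponent in $(0,1)$ are operator concave \cite[Chapt.~V]{Bh}. So all high-order assumptions of \cite{M} hold, with any $M\ge1$. With $\sigma:=\alpha/(\alpha+m^2)$ we find
\[
 \spc(\alpha,\delta)=\sigma^2+\frac{\delta^2}{m^2}\bigl((1-\sigma)^2+(1-\sigma)\bigr).
\]
As $\delta\to0$, the bound \eqref{eq:target} would give $\alpha/(\alpha+m^2)\le\frac Mm\alpha^{3\beta/4}$. Letting $\beta\to4/3$ and then $\alpha\to0$ leads to $1/m^2\le M/m$. Thus for every pair with $mM<1$ the bound \eqref{eq:target} fails for some $\beta$, $\alpha$ and $\delta$. The same limits show that $c=1/m^2$ cannot be lowered.

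Taking the infimum over $\alpha$ on both sides does not repair \eqref{eq:target}. For $M=\beta=1$ and $\delta=m$ the left side is at least $1/2$ for all $\alpha$. At $\alpha=m^{7/5}$ the right side is at most $3m^{1/10}$, which tends to zero with $m$.
\end{xmpl}

\section{Dropping operator concavity}
\label{sec:extra}

The proof of Theorem~\ref{thm:spc} is complete, and it does not depend on this section. Here we show that for $\varphi\prec\varphi_0\Theta$ the bias bound needs neither concavity nor lifting. This range contains the low-order and regular cases. For power functions it is the range found by Natterer \cite{Na}.

\begin{prop}\label{prop:extra}
Suppose that \eqref{eq:link} holds with $0<m\le 1\le mM$, and that Assumption~\ref{ass:source} holds with $\varphi\prec\varphi_0\Theta$. Then $\bias(\alpha)\le\frac Mm\varphi(\tau)$.
\end{prop}

\begin{proof}
The range of $\psi(\C)$ is dense, so \eqref{eq:link} gives $\op T^\ast\op T=\psi(\C)\op N^2\psi(\C)$ for a self-adjoint $\op N$ with $m\I\le\op N\le M\I$. Put
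\[
 \op P:=\C^{1/2}(\alpha\I+\HH)^{-1}\C^{1/2},\qquad
 \R_0:=\alpha\bigl(\alpha\I+mM\Theta^2(\C)\bigr)^{-1}.
\]
We have $\R=\I-\op P\op T^\ast\op T$ and $\R\C=\alpha\op P$, and also $\I-\R_0=\frac{mM}{\alpha}\C\psi^2(\C)\R_0$. This yields the resolvent identity
\[
 \R=\R\R_0+\R(\I-\R_0)
 =\R_0+\bigl(\op P\psi(\C)\op N\bigr)\bigl(mM\op N^{-1}-\op N\bigr)\psi(\C)\R_0 .
\]
By considering $t\le\tau$ and $t>\tau$ we see that $\psi^2(\tau)\,t\le\alpha+\Theta^2(t)$. With \eqref{eq:link-theta} this gives $m^2\psi^2(\tau)\C\le\alpha\I+\HH$, and hence
\[
 \norm{\op P\psi(\C)\op N}^2
 =\norm{\C^{1/2}\HH(\alpha\I+\HH)^{-2}\C^{1/2}}
 \le\norm{\op P}\le\frac1{m^2\psi^2(\tau)} .
\]
Next, $\norm{mM\op N^{-1}-\op N}\le M-m$, since the spectrum of $\op N$ lies in $[m,M]$. Finally, both $\chi=\varphi$ and $\chi=\psi\varphi$ obey $\chi\prec\Theta^2$. As $mM\ge1$, Lemma~\ref{lem:scalar}, with $1$ in place of $m$, shows that $\norm{\R_0\chi(\C)}\le\chi(\tau)$ for both. Altogether,
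\[
 \norm{\R\varphi(\C)}\le\varphi(\tau)+\frac{M-m}{m\psi(\tau)}\,\psi(\tau)\varphi(\tau)
 =\frac Mm\,\varphi(\tau).\qedhere
\]
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Both the proof in \cite{M} and the present one start by comparing $\C$ with a function of $\HH$. The former then transfers the source condition from the scale generated by $\C$ to the scale generated by $\HH$. This takes three applications of operator interpolation, each followed by a range inclusion argument.

Proposition~\ref{prop:bias} shows why less is enough. In the regular and high-order cases the interpolated operator is the identity, so that Lemma~\ref{lem:monotone} suffices, and the two cases differ only in an exponent. In the low-order case the source condition need not be transferred at all. The desired bound involves $\varphi$ only at the point $\tau$, so $\varphi^2$ may be replaced by its tangent there, and ordinary concavity is sufficient. The resulting proof of Theorem~\ref{thm:spc} uses no variable Hilbert scales and no unbounded operators, and it dispenses with the interpolation theorem and with the theorems of Douglas and Weyl.

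\end{document}
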